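# The unit ball of $L^1[0,1]$ is not plastic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a non-expansive bijection of the closed unit ball of real $L^1[0,1]$ onto itself that is not an isometry. More generally, a separable real space $L^1(\mu)$ has a plastic unit ball exactly when it is isometric to some $\ell_1^n$ or to $\ell_1$. In every other case, its ball is the image of the ball of $L^1(\mu)\oplus_1V$ under a non-isometric non-expansive bijection, for every separable Banach space $V$. The proof represents target functions by codes along the branches of a tree. Every point that is not a code can be recovered from its image, by a general position lemma for finite sets. In contrast, we show that $L^1[0,1]\oplus_1\ell_2^2$ has a plastic unit ball.

## 1 Introduction

A metric space is *plastic* [1] if each of its non-expansive (1-Lipschitz) bijections onto itself is an isometry. Compact spaces are plastic [2]. Cascales, Kadets, Orihuela and Wingler [3] asked whether the closed unit ball $B_X$ of a Banach space is always plastic. They settled the strictly convex case, which covers $L^p$ for $1<p<\infty$. Positive answers followed for $\ell_1$ [4], $c$ [5], $\ell_\infty$ [6] and $c_0$ [7]. Zavarzina [8] proved that a non-expansive bijection $B_X\to B_Y$ is an isometry if $Y$ is $\ell_1$ or finite-dimensional. Kurik [9] proved this for every $Y$, provided that the unit sphere is mapped into the unit sphere. Colbrook and Sadeghi [10] then answered the general question in the negative. They found a non-expansive bijection $B_{\ell_1}\to B_{c_0}$ and deduced that the ball of $c_0(\ell_1)\oplus_\infty c_0$ is not plastic. None of these results decides the case of $L^1[0,1]$.

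We show that the ball of $L^1[0,1]$ is not plastic, and we determine which separable spaces $L^1(\mu)$ have plastic balls. The outline comes from [10]: code points along the branches of a tree, make all other points recognizable from their images, and cover what remains in countably many rounds. However, the map in [10] is built by extending scalar Lipschitz functions one coordinate at a time, which is not possible in $L^1$. There is also a rigid constraint. If $F(0)=0$ and $\|F(a)\|=\|a\|$, then $F$ preserves norms on the whole order interval between $0$ and $a$, and its values there vanish wherever $F(a)$ does. Our map has to be injective on these intervals too. We achieve this with explicit operations on nested finite subsets of the measure space. We do not settle Kadets' question on the plasticity of unit spheres (see [11]).

## 2 Statements of results

All spaces are real.

**Theorem 1.** *Let $\Gamma\subseteq\mathbb N$, possibly empty, and let $V$ be a separable Banach space, possibly zero. Put $Y=L^1[0,1]\oplus_1\ell_1(\Gamma)$ and $X=Y\oplus_1V$. There is a non-expansive bijection $F:B_X\to B_Y$ that fixes $0$ and sends some unit vector into the open unit ball. In particular, $B_Y$ is not plastic.*

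**Corollary 2.** *For a separable space $Y=L^1(\mu)$, the following are equivalent:*

1. *$B_Y$ is plastic;*
2. *every non-expansive bijection from the unit ball of a Banach space onto $B_Y$ is an isometry;*
3. *$Y$ is isometric to $\ell_1(\Gamma)$ for some $\Gamma\subseteq\mathbb N$.*

Indeed, $Y$ is isometric to $\ell_1(\Gamma)$ or to $L^1[0,1]\oplus_1\ell_1(\Gamma)$ [12]. Thus Theorem 1 gives $1\Rightarrow3$, while $3\Rightarrow2$ is [8] and $2\Rightarrow1$ is trivial.

Injectivity will rest on the next lemma. A subspace of $\mathbb R^W$ is *rational* if it is spanned by vectors in $\mathbb Q^W$.

**Lemma 3.** *Let $\mathcal P_1,\dots,\mathcal P_N$ be partitions of a finite set $W$, each refining the next. For $j\le N$ let $\varphi_j=\sum_i\theta_{ji}r_{ji}$ be a finite sum with $r_{ji}\in\mathbb Q^W$, where the real numbers $\theta_{ji}$ are jointly algebraically independent over $\mathbb Q$. Suppose that on each cell of $\mathcal P_j$, the restrictions of the $r_{ji}$ either all vanish or span a space of dimension at least $q_j$. Put*

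$$U_j=\{h\varphi_j: h\text{ is constant on the cells of }\mathcal P_j\}.$$

*If $\eta=\sum_j2/q_j\le\frac12$, then the sum $U=U_1+\dots+U_N$ is direct, and*

$$\dim(U\cap L)\le\eta\dim L\qquad\text{for every rational subspace }L.$$

## 3 Proof of Lemma 3

We use induction on $N$, the case $N=0$ being trivial. Put $U'=U_1+\dots+U_{N-1}$ and $\eta'=\eta-2/q_N$. Let $K$ be the field generated by the $\theta_{ji}$ with $j<N$. Both $U'$ and $U$ are direct sums of their intersections with the spaces $\mathbb R^B$, $B\in\mathcal P_N$.

### 3.1 A single cell

Fix $B\in\mathcal P_N$ and a rational subspace $L\subseteq\mathbb R^B$, and put $\varphi=1_B\varphi_N$. If $\varphi=0$ or $\varphi\notin U'+L$, then $U\cap L=U'\cap L$, and the required bound holds.

Suppose that $0\ne\varphi\in U'+L$. The space $U'+L$ is defined by linear equations with coefficients in $K$. The $\theta_{Ni}$ are linearly independent over $K$, so every vector $1_Br_{Ni}$ satisfies these equations. Let $L'$ be the rational subspace spanned by these vectors and $L$. Then $L'=(U'\cap L')+L$, so

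$$\dim L'\le\eta'\dim L'+\dim L.$$

It follows that $\dim L\ge\frac12\dim L'\ge q_N/2$, and hence

$$\dim(U\cap L)\le\eta'\dim L+1\le\eta\dim L.$$

Taking $L=0$ also shows that a nonzero $\varphi$ never lies in $U'$. Thus the sum is direct.

### 3.2 Combining the cells

Let $L$ be any rational subspace, and list the cells as $B_1,B_2,\dots$. Let $L_i$ consist of the restrictions to $B_i$ of those vectors in $L$ that vanish on the earlier cells. Each $L_i$ is rational, and $\sum_i\dim L_i=\dim L$. The same operation applied to $U\cap L$ produces subspaces of the $U\cap L_i$. Therefore

$$\dim(U\cap L)\le\sum_i\dim(U\cap L_i)\le\eta\dim L.\qquad\square$$

## 4 Proof of Theorem 1

We fix the constants

$$\varepsilon_k=8^{1-k},\qquad \kappa_k=4^{-k-1},\qquad m_k=4^{k+4}\qquad(k\ge1).$$

When two inputs are compared, $\Delta$ denotes the difference of the corresponding quantities. We use three facts about Polish spaces [13, §§13–15].

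- A Borel set admits a finer Polish topology with the same Borel subsets.
- Countably many pairwise disjoint analytic sets are contained in pairwise disjoint Borel sets.
- The image of a Borel set under an injective Borel map is Borel.

### 4.1 Blocks, nodes and the domain

Give $\Omega=\prod_{n\ge1}\{1,\dots,32n\}$ the uniform product probability $\mathbb P$. We identify $Y$ with $L^1(\Omega)\oplus_1Z$, where $Z=\ell_1(\Gamma)$.

An *$n$-block* is a maximal set of points that agree in all coordinates after the $n$th. It is finite, and the coordinate $\omega_n$ splits it into $32n$ different $(n-1)$-blocks. An *$n$-function* is a measurable function constant on $n$-blocks. A *step function* depends on finitely many coordinates.

Write $[A]_n$ for the union of the $n$-blocks meeting $A$, so that $\mathbb P([A]_n)\le32^nn!\,\mathbb P(A)$. In particular, an almost everywhere statement holds, for almost every $\omega$, throughout all blocks containing $\omega$. Let $\mathbb E_n$ denote averaging over $n$-blocks. The reverse martingale theorem and the zero–one law give

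$$\mathbb E_ng\to\int g\,d\mathbb P\quad\text{a.e.}\qquad(g\in L^1(\Omega)).\tag{1}$$

We define a countable tree of finite sequences, called *nodes*, starting from an empty root that is not counted as a node. Write $|s|$ for the length of $s$ and $s|j$ for its initial segments. A node $s$ of length $k$ is obtained from its parent by appending any data of the following kind.

- An integer $n_s\ge1$, larger than that of the parent if $k\ge2$.
- A nonzero rational-valued step function $\rho_s$ with $\|\rho_s\|\le\varepsilon_k$. Every $n_s$-block meeting $\{\rho_s\neq0\}$ must contain at least $m_k$ different $(n_s-1)$-blocks meeting this set. We put $\sigma_s=\operatorname{sign}\rho_s$. If $k\ge2$ and $r$ is the parent, we also require
$$\mathbb P([\sigma_s\ne\sigma_r]_{n_r})\le2^{1-k}.\tag{2}$$
- For each $j<k$, a clopen set $A_{s,j}$ that is a union of $n_{s|j}$-blocks.
- For each $\gamma\in\Gamma$ with $\gamma\le k$, a closed interval of length $1/k$ with rational endpoints. The map $\pi_s:Z\to Z$ moves each such coordinate to the nearest point of its interval and fixes the other coordinates.
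- A *label* $(i,l)\in\mathbb N^2$, where $\mathbb N=\{1,2,\dots\}$.

The *index* of $s$ is the number $i$ in the label of $s|1$.

To each node we attach the functions

$$u_s=\sigma_s\,\theta_s(\omega_{n_s}),\qquad v_s=\sigma_s\,\theta'_s(\omega_{n_s}),\qquad w_s=\rho_s\,\theta''_s(\omega_{n_s}),\qquad f_s=u_s+v_s+w_s.$$

We also fix one function $u_*=\theta_*(\omega_1)$. Choose all the values of all the $\theta$'s positive and jointly algebraically independent. Take those of $\theta''_s$ in $(\frac{31}{32},\frac{63}{64})$, and those of $\theta_s,\theta'_s$ so small that

$$\tfrac{31}{32}|\rho_s|\le|f_s|\le|\rho_s|.$$

Let $X_s$ be the $L^1$-space of $n_s$-functions for the measure $|f_s|\,d\mathbb P$. Since $u_s,v_s,w_s$ have the same sign,

$$\|h\|_{X_s}=\|hf_s\|=\|hu_s\|+\|hv_s\|+\|hw_s\|.\tag{3}$$

Each of $hu_s$ and $hv_s$ determines $h\in X_s$. The sum $X_0=(\bigoplus_sX_s)_{\ell_1}$ is a separable nonatomic $L^1$-space, so it is isometric to $L^1[0,1]$. We may therefore put $X_1=X_0\oplus_1V$ and identify $X$ with $X_1\oplus_1Z$. The *support* of a vector in $X_0$ is the set of nodes at which it is nonzero.

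### 4.2 Uniqueness of expansions

Call a set of nodes *thin* if:

- it contains the ancestors of its members;
- the root and each node have at most two children in it;
- it is finite or a union of two chains.

A thin set has at most $2^k$ nodes of length $k$. An *expansion* of $y\in L^1(\Omega)$ is a representation

$$y=hu_*+\sum_s(\alpha_su_s+\beta_sv_s+\delta_sw_s).\tag{4}$$

Here $h$ is an integrable $1$-function, and $\alpha_s,\beta_s,\delta_s$ are $n_s$-functions bounded by $2$, which are zero for $s$ outside some thin set. We also require that, for almost every $\omega$, only finitely many $\delta_s(\omega)$ are nonzero. The series converges absolutely, in norm and almost everywhere.

**Lemma 4.** *If $y$ has an expansion, then it determines every term $hu_*$, $\alpha_su_s$, $\beta_sv_s$, $\delta_sw_s$.*

*Proof.* Subtracting two expansions gives a series of the form (4) with sum zero. Its nodes lie in the union of a finite set and at most four infinite branches, and at most $2^{k+1}$ of them have length $k$.

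Fix a typical $\omega$, and let $W$ be its $n$-block, with $n$ large. If a node of the series has $n_s>n$, then it lies far along one of the four branches. Consequently $\delta_s=\delta_s(\omega)=0$ on $W$. The functions $\alpha_s$, $\beta_s$ and $\omega_{n_s}$ are constant on $W$, so this node contributes a multiple of $\sigma_s|_W$. By (2) and the Borel–Cantelli lemma, $\sigma_s|_W$ is the same for all such nodes on a given branch. Their total contribution thus lies in a rational subspace $L\subseteq\mathbb R^W$ with $\dim L\le4$.

Only finitely many nodes of the series have $n_s\le n$. Apply Lemma 3 to $u_*$ and to their functions $u_s,v_s,w_s$, using the partitions into $1$-blocks and $n_s$-blocks in increasing order. We may take $q=32$ for $u_*$ and $q=m_{|s|}$ for the others, so

$$\eta\le\frac2{32}+\sum_{k\ge1}2^{k+1}\cdot3\cdot\frac2{m_k}=\frac7{64}<\frac14.$$

Hence $U\cap L=0$. Since the sum defining $U$ is direct, $hu_*$ and every term with $n_s\le n$ vanish on $W$. Now let $n\to\infty$. $\square$

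### 4.3 Reducing to thin supports

We need a way to lift scalar maps to $\ell_1$-sums.

**Lemma 5.** *Let $\lambda_i:\ell_1^+\to[0,1]$ be nondecreasing in the $i$th variable, and suppose that $t\mapsto(\lambda_i(t)t_i)_i$ is non-expansive in $\ell_1$. On any countable $\ell_1$-sum of Banach spaces, the map $x\mapsto(\lambda_i(t)x_i)_i$, where $t_j=\|x_j\|$, is non-expansive.*

*Proof.* First let $x,x'$ differ only in coordinate $i$, with $t_i\ge t_i'$. Write $\lambda=\lambda_i(t)\ge\lambda'=\lambda_i(t')$. Then

$$\begin{aligned}\|\lambda x_i-\lambda'x'_i\|&\le\lambda'\|x_i-x_i'\|+(\lambda-\lambda')t_i\\&\le\|x_i-x_i'\|-(t_i-t_i')+(\lambda t_i-\lambda't_i').\end{aligned}$$

Every other output coordinate changes by exactly as much as its scalar counterpart. The scalar changes sum to at most $t_i-t_i'$, which proves this case. In general, change the coordinates one at a time. Each output coordinate is continuous, so Fatou's lemma permits passage to the limit. $\square$

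Let $Y_*$ be the space of functions $hu_*$ with $h$ an integrable $1$-function.

**Lemma 6.** *There are maps $\xi:B_{X_1}\to X_0$ and $M:B_{X_1}\to Y_*$, vanishing at $0$, with the following properties.*

1. *The map $(\xi,M)$ is injective, and $\|\Delta\xi\|+\|\Delta M\|\le\|\Delta x\|$.*
2. *We have $0\le\xi_s(x)\le1$, and the support of $\xi(x)$ lies in a thin set.*
3. *Suppose that $a\in B_{X_0}$ is supported on an infinite branch, and that its coordinates are indicator functions, infinitely many of them nonzero. Then $\xi(a)=a$ and $M(a)=0$. Moreover, $a$ is the only $x$ for which $\xi(x)$ agrees with $a$ along this branch.*
4. *Some unit vector $x$ has $\xi(x)=0$ and $\|M(x)\|\le\frac27$.*

*Proof.* We compose three operations.

*Truncation.* Obtain $\bar x\in X_0$ from $x$ by deleting the $V$-component and truncating every coordinate to $[0,1]$. Truncation and its remainder are both nondecreasing scalar functions, so

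$$\|\Delta\bar x\|+\|\Delta(x-\bar x)\|=\|\Delta x\|.$$

*Detecting a third branch.* For $x\in X_0$ with $\|x\|\le2$, put $t_s=\|x_s\|$. Write $r\perp s$ for incomparable nodes. Let $Q$ be the sum of $t_rt_{r'}t_{r''}$ over all three-element antichains, and set

$$I_s=\sum_{r\perp s}t_r,\qquad Q_s=\frac{\partial Q}{\partial t_s},\qquad \psi_s=1-\frac{I_s}8+\frac{Q_s}{16},\qquad(\Psi x)_s=\psi_sx_s.$$

Since $Q_s\le I_s^2/2\le I_s\le2$, we have $\frac34\le\psi_s\le1-I_s/16$.

As a function of $t_s$, the factor $\psi_r$ is constant unless $r\perp s$. In that case it is affine, with slope

$$-\tfrac18+\tfrac1{16}\sum_{r'\perp r,\ r'\perp s}t_{r'}\in[-\tfrac18,0].$$

The absolute values of these slopes, weighted by $t_r$, sum to $(I_s-Q_s)/8$. Thus changing only $x_s$ gives

$$\|\Delta\Psi x\|\le\big(1-\tfrac1{16}Q_s\big)\|\Delta x\|,\qquad|\Delta Q|\le Q_s\|\Delta x\|,\qquad\|\Delta(x-\Psi x)\|\le\tfrac14I_s\|\Delta x\|.$$

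Two points of $B_{X_0}$ can be joined by changing one coordinate at a time within $2B_{X_0}$. By continuity,

$$\|\Delta\Psi x\|+\tfrac1{16}|\Delta Q|\le\|\Delta x\|,\qquad\|\Delta(x-\Psi x)\|\le\tfrac12\|\Delta x\|$$

on $B_{X_0}$. So $\Psi$ is injective there. It also preserves supports and fixes vectors supported on a chain.

If $Q=0$, the support is a union of two chains. Indeed, if it contains $r\perp r'$, then each of its members is comparable with $r$ or $r'$. Those comparable with $r$ form a chain, and so do those comparable with $r'$, since otherwise there would be a three-element antichain.

*Keeping two children.* For $t\in\ell_1^+$, let $t_{(2)},t_{(3)}$ be its second and third largest entries. Define $\lambda_i(t)$ to be zero if $t_i=0$, and otherwise by

$$\lambda_i(t)t_i=\tfrac12(t_i-t_{(2)})^++\tfrac12(t_i-t_{(3)})^+.$$

This vector equals $\int_0^\infty o(\{i:t_i>c\})\,dc$, where $o(\{i\})=e_i$, $o(\{i,j\})=\frac12(e_i+e_j)$, and $o$ vanishes on all other sets. Adding one index changes $o$ by at most $1$, so the scalar map is non-expansive. In the formula, $t_{(2)}$ and $t_{(3)}$ may be replaced by the largest and second largest entries other than $t_i$. Hence $\lambda_i$ is nondecreasing in $t_i$, and Lemma 5 applies.

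The lifted map has at most two nonzero output coordinates, and it fixes vectors with one nonzero coordinate. On vectors with two nonzero coordinates, it changes their norms $t_1\ge t_2$ to $t_1-t_2/2\ge t_2/2$. It is therefore injective and preserves supports on such vectors.

For a node $r$, or for the root, the part of $X_0$ supported on strict descendants of $r$ is the $\ell_1$-sum of the parts supported on the subtrees of its children. Let $\Theta_k$ apply the lifted map to this sum for every $r$ of length $k-1$, leaving nodes of length less than $k$ alone. Put

$$(\Theta x)_s=(\Theta_{|s|}\cdots\Theta_1x)_s.$$

By Fatou's lemma, $\Theta$ is non-expansive. It multiplies each coordinate by a number in $[0,1]$. In the tree generated by the support of $\Theta x$, the root and each node have at most two children.

Moreover, $\Theta$ fixes vectors supported on a chain. If the support of $x$ is a union of two chains and is not a chain, then only the $\Theta_k$ at the fork acts nontrivially, and the support is preserved. Consequently $\Theta$ is injective on vectors supported on two chains.

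*Assembling the maps.* For $x\in B_{X_1}$, put

$$\zeta=\Theta\Psi\bar x,\qquad\tau=\|x-\bar x\|+\tfrac1{16}Q(\bar x).$$

Then $\|\Delta\zeta\|+|\Delta\tau|\le\|\Delta x\|$, and comparison with $0$ gives $0\le\tau\le1$. Every separable Banach space admits an injective linear contraction into $\ell_1$, and $Y_*$ contains $\ell_1$ isometrically. So there is an injective linear contraction $J:X_1\oplus_1\mathbb R\to Y_*$. Define

$$\xi_s(x)=\big(1-\tfrac17|s|\tau\big)^+\zeta_s,\qquad M(x)=\tfrac17\tau J(x,1).$$

Since $\sum_s|s|\|\zeta_s\|\le\sum_kk2^k\varepsilon_k<4$ and $\|J(x,1)\|\le2$, we have

$$\|\Delta\xi\|+\|\Delta M\|\le\big(1-\tfrac\tau7\big)\|\Delta\zeta\|+\tfrac67|\Delta\tau|+\tfrac\tau7\|\Delta x\|\le\|\Delta x\|.$$

If $\tau>0$, then $M(x)$ is nonzero and determines $x$, and $\xi(x)$ has finite support. If $\tau=0$, then $x=\bar x$ is supported on two chains, and $\xi(x)=\Theta\Psi x$ determines $x$. This proves 1 and 2.

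The first assertion of 3 is immediate. For the second, $\xi(x)$ has infinite support, so $\tau=0$. If $x$ were nonzero at a node off the branch, then $\xi_s(x)\le\psi_s<1$ for all sufficiently long $s$ on the branch. This contradicts $\xi_s(x)=a_s$. Hence $x$ is supported on the branch, and $x=\xi(x)=a$.

For 4, take a non-positive unit vector of $X_0$. $\square$

### 4.4 Defining the map

For vectors $p,d$ in two Banach spaces, put $p\ominus d=(1-\|d\|/\|p\|)^+p$, with $0\ominus d=0$. Lemma 5, applied to the scalar map $((t_1-t_2)^+,(t_2-t_1)^+)$, gives

$$\|\Delta(p\ominus d)\|+\|\Delta(d\ominus p)\|\le\|\Delta p\|+\|\Delta d\|.\tag{5}$$

Also $\|p\ominus d\|+\|d-(d\ominus p)\|=\|p\|$. For $p,d\in L^1(\Omega)$, define the blockwise version

$$p\ominus_nd=\big(1-\mathbb E_n|d|/\mathbb E_n|p|\big)^+p,$$

with value zero where $\mathbb E_n|p|=0$. Both relations hold on each $n$-block, so they hold for $\ominus_n$ after integration.

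Suppose that some nodes have been declared *active*; we choose them later. For $(x,z)\in B_X$, write $\xi=\xi(x)$. For a node $s$ of length $k$, put

$$d_s=\kappa_k\sum_{j<k}(1_{A_{s,j}}-\xi_{s|j})v_{s|j}\in L^1(\Omega),\qquad e_s=\kappa_k(\pi_sz-z)\in Z.$$

These measure how far the input is from what $s$ expects. We let them cancel against $\xi_sw_s$:

$$\begin{aligned}p_s&=(\xi_sw_s)\ominus_{n_s}d_s,&\qquad d_s'&=d_s\ominus_{n_s}(\xi_sw_s),\\ p'_s&=p_s\ominus e_s,& e'_s&=e_s\ominus p_s.\end{aligned}$$

Now define

$$F(x,z)=M(x)+z+\sum_s\xi_s(u_s+v_s)+\sum_{s\text{ active}}\big(p'_s+(d_s-d'_s)+(e_s-e'_s)\big).\tag{6}$$

The norms of the three vectors in the last bracket sum to $\|\xi_sw_s\|$. Thus the series converges absolutely, and only nodes in the support of $\xi$ contribute. In particular, $F(0,z)=(0,z)$.

We check that $F$ is non-expansive for any choice of active nodes. Given two inputs, let $S$ consist of the active nodes in the support of either value of $\xi$. Then

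$$\sum_{s\in S}\kappa_{|s|}\le\sum_k2^{k+1}\kappa_k=\tfrac12.$$

Let $c_r$ be the part of this sum over strict descendants of $r$. Since $\sum_S\Delta d_s=-\sum_rc_r\,\Delta\xi_r\,v_r$ and $\sum_S\|\Delta d_s\|\le\sum_rc_r\|\Delta\xi_r\,v_r\|$, we get

$$\Big\|\sum_r\Delta\xi_r\,v_r+\sum_S\Delta d_s\Big\|+\sum_S\|\Delta d_s\|\le\sum_r\|\Delta\xi_r\,v_r\|.$$

Each coordinate of $\Delta e_s$ is the corresponding coordinate of $\Delta z$ multiplied by a number in $[-\kappa_{|s|},0]$. Hence

$$\Big\|\Delta z+\sum_S\Delta e_s\Big\|+\sum_S\|\Delta e_s\|=\|\Delta z\|.$$

Two applications of (5) give

$$\|\Delta p'_s\|+\|\Delta d'_s\|+\|\Delta e'_s\|\le\|\Delta\xi_s\,w_s\|+\|\Delta d_s\|+\|\Delta e_s\|.$$

Combining these estimates with (3) and Lemma 6 yields

$$\|\Delta F\|\le\|\Delta M\|+\|\Delta\xi\|+\|\Delta z\|\le\|\Delta x\|+\|\Delta z\|.$$

So $F$ maps $B_X$ non-expansively into $B_Y$. By Lemma 6(4), it sends some unit vector into the open ball.

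We also record that

$$F(x,z)=F(x,z')\quad\Longrightarrow\quad z=z'.\tag{7}$$

Indeed, for fixed $x$ the vectors $p_s$ are fixed, so $\|\Delta e'_s\|\le\|\Delta e_s\|\le\kappa_{|s|}\|\Delta z\|$. The $Z$-component of $F(x,z)$ therefore differs from $z$ by a map with Lipschitz constant at most $2\sum_k2^k\kappa_k=\frac12$.

### 4.5 Coding a Borel set

Let $(y,z)\in B_Y$ with $y\neq0$, and let $s$ be a node of length $k$. Write $s_j=s|j$ and $y_0=y$. Recursively, let $E_j$ be the union of those $n_{s_j}$-blocks at every point of which both of the following hold:

- either $\rho_{s_j}=y_{j-1}=0$, or $y_{j-1}\ne0$ and $\frac{31}{32}<\rho_{s_j}/y_{j-1}<1$;
- $1_{A_{s_j,l}}=1_{E_l}$ for every $l<j$.

Then put $y_j=y_{j-1}-1_{E_j}f_{s_j}$. We say that $s$ *fits* $(y,z)$ if, for every $j\le k$,

$$\mathbb P(E_j^c)\le2^{-j-1},\qquad\|1_{E_j^c}y_{j-1}\|\le\varepsilon_j/16,\qquad\pi_{s_j}z=z.\tag{8}$$

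The root is considered to fit every such point. On $E_j\cap\{y_{j-1}\ne0\}$ we have $\frac{15}{16}<f_{s_j}/y_{j-1}<1$. By induction, fitting therefore implies

$$\operatorname{sign}y_j=\operatorname{sign}y,\qquad\|y_j\|\le\varepsilon_{j+1}.\tag{9}$$

For fixed $s$, the functions $1_{E_j},y_j\in L^1(\Omega)$ depend on $y$ in a Borel way. To see this, note that composition with the indicator of an interval or a point is a pointwise limit of continuous maps on $L^1(\Omega)$, and that taking minima over blocks is continuous. Thus $s$ fits a Borel set of points. This set does not depend on the last label of $s$.

*A fitting sequence of length $k-1$ always has a fitting child.* Fix a small $\delta>0$. An $n$-block contains at least $32n\,\mathbb E_n1_{\{y\neq0\}}$ different $(n-1)$-blocks meeting $\{y\ne0\}$. By (1), we can choose $n$ larger than the preceding levels so that this number is at least $m_k$ outside a set of measure $\delta$.

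Next choose a rational step function $\rho$, with $\|\rho\|\le\varepsilon_k$, that satisfies the first condition defining $E_k$ outside a set of measure $\delta/(32^nn!)$. To obtain it, round the nonzero values of $y_{k-1}$ slightly towards zero to rational numbers, keep finitely many values, and approximate the level sets by clopen sets. Choose clopen unions of $n_{s_l}$-blocks approximating the sets $E_l$, $l<k$, with total error at most $\delta/(32^nn!)$.

Set $\rho$ equal to zero on the $n$-blocks that violate the counting requirement in §4.1. It remains a step function, and the resulting set $E_k$ satisfies $\mathbb P(E_k^c)\le3\delta$. For small $\delta$, we have $\rho\ne0$ and the first two conditions in (8). The intervals can be chosen to contain the coordinates of $z$. Finally, if $k\ge2$, the signs of $\rho$ and $\rho_{s_{k-1}}$ both equal $\operatorname{sign}y$ on $E_{k-1}\cap E_k$. This set is a union of $n_{s_{k-1}}$-blocks, so (2) follows from (8). We have constructed a fitting child.

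Now fix $i\in\mathbb N$ and a Borel set $R\subseteq\{(y,z)\in B_Y:y\ne0\}$. We choose the active nodes of index $i$, together with Borel sets $R_s$ that they fit. Start with $R_\varnothing=R$.

Given $R_s$, equip it with a complete separable metric $D_s$ that induces a topology finer than the norm topology and has the same Borel sets. Split $R_s$ according to the first fitting choice of unlabelled child data in a fixed enumeration. Split further into countably many nonempty Borel pieces, each of diameter at most $2^{-|s|}$ for every $D_r$ with $r$ an initial segment of $s$. Give the pieces distinct labels $(i,l)$. The resulting children are declared active, and the pieces are their sets $R_{s'}$.

Every point of $R$ determines one infinite active branch. Conversely, let $(s_k)$ be an infinite active branch. Points chosen from the sets $R_{s_k}$ form a sequence that is eventually in $R_{s_j}$ and is $D_{s_j}$-Cauchy, for each $j$. Its norm limit therefore lies in every $R_{s_j}$. So $\bigcap_kR_{s_k}$ consists of exactly one point.

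For $(y,z)\in R$ with branch $(s_k)$, define $a\in X_0$ by $a_{s_k}=1_{E_k}$, with all other coordinates zero. We call $(a,z)$ the *code* of $(y,z)$. By (9),

$$y=\sum_k1_{E_k}f_{s_k},\qquad\|a\|=\|y\|,$$

and infinitely many coordinates of $a$ are nonzero. Hence $(a,z)\in B_X$, $\xi(a)=a$ and $M(a)=0$.

At this input, $e_{s_k}=0$. Also $d_{s_k}=0$ on $E_k$, while $\xi_{s_k}w_{s_k}=0$ off $E_k$. Thus $p'_{s_k}=1_{E_k}w_{s_k}$ and $d'_{s_k}=d_{s_k}$, and (6) gives

$$F(a,z)=(y,z).$$

The code depends on $(y,z)$ in a Borel way. Consequently the codes form a Borel set, which $F$ maps bijectively onto $R$.

### 4.6 Recovering points that are not codes

Assume that, for each index, the active nodes come from §4.5, possibly with $R=\varnothing$. Say that $y\in L^1(\Omega)$ *carries* $x\in B_{X_1}$ if it has an expansion with

$$hu_*=M(x),\qquad\alpha_su_s=\xi_s(x)u_s\quad\text{for all }s.$$

This notion does not involve the active nodes. By Lemmas 4 and 6, a function carries at most one $x$.

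**Lemma 7.** *If $(x,z)\in B_X$ is not a code, then the $L^1$-component of $F(x,z)$ carries $x$.*

*Proof.* In (6), $d_s-d'_s$ is $d_s$ multiplied by an $n_s$-function with values in $[0,1]$. Collecting the terms involving each $v_r$ gives an $n_r$-function $\beta_r$ bounded by $2$. For active $s$ we have $p'_s=\delta_sw_s$, with $\delta_s$ an $n_s$-function taking values in $[0,1]$. We take $\delta_s=0$ for inactive $s$ and wherever a cancellation is complete. All nodes involved lie in a thin set containing the support of $\xi=\xi(x)$.

It remains to check that, along each infinite branch $(s_k)$ of this thin set, $\delta_{s_k}(\omega)=0$ eventually for almost every $\omega$. Descendants of inactive nodes are inactive, so we may assume that the branch is active. It is then the branch of a code $(a,z^*)$, with associated sets $E_k$.

Suppose first that $z_\gamma\ne z^*_\gamma$ for some $\gamma$. For large $k$,

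$$\|e_{s_k}\|\ge\kappa_k\big(|z_\gamma-z^*_\gamma|-1/k\big)>\varepsilon_k\ge\|p_{s_k}\|,$$

and hence $\delta_{s_k}=0$.

Otherwise $z=z^*$, so $x\neq a$. By Lemma 6(3), $\xi$ differs from $a$ somewhere on the branch. Lemma 4 then shows that

$$H=\sum_j(1_{E_j}-\xi_{s_j})v_{s_j}\ne0.$$

Let $H_k$ be the sum over $j<k$. On $E_k$ we have $d_{s_k}=\kappa_kH_k$, and by (8) almost every point lies in $E_k$ for all large $k$. Since $\sum_k\|H-H_k\|<\infty$, (1) gives

$$\kappa_k^{-1}\,\mathbb E_{n_{s_k}}|d_{s_k}|\to\|H\|>0\quad\text{a.e.}$$

On the other hand, $\sum_k\varepsilon_k/\kappa_k<\infty$ gives

$$\kappa_k^{-1}\,\mathbb E_{n_{s_k}}|\xi_{s_k}w_{s_k}|\to0\quad\text{a.e.}$$

So the first cancellation is eventually complete at almost every point. $\square$

Together with (7), this shows that $F$ is injective on the set of points that are not codes.

### 4.7 Obtaining a bijection

Let $\nu(x)$ be the largest index of a node in the support of $\xi(x)$, with $\nu(x)=0$ if $\xi(x)=0$. This is a finite Borel function. The sets

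$$\Lambda_i=\{(x,z)\in B_X:\nu(x)=i\}\qquad(i\ge0)$$

partition $B_X$. The restriction of $F$ to $\Lambda_i$ depends only on the active nodes of index at most $i$. Codes of index $i$ belong to $\Lambda_i$.

For each $i\ge0$, consider the set of $(y,z)\in B_Y$ such that $y$ carries some $x$ with $\nu(x)=i$. These sets are pairwise disjoint. They are also analytic: the requirements on $x$, the thin set and the coefficients in (4) are Borel, and the sum is a Borel function of these data. In particular, the requirement on the $\delta_s$ is the Borel condition

$$\mathbb P\Big(\bigcup_{|s|>k}\{\delta_s\ne0\}\Big)\to0.$$

Choose pairwise disjoint Borel supersets $T_i\subseteq B_Y$, and enlarge $T_0$ so that they partition $B_Y$. No choice of active nodes has been used in defining them.

We now make these choices by induction, writing $K_i$ for the set of codes of index $i$ and putting $K_0=\varnothing$. Suppose that the active nodes of index at most $i$ have been chosen. This fixes $F$ on $\Lambda_0\cup\dots\cup\Lambda_i$. By §4.6, $F$ maps the Borel set $\Lambda_i\setminus K_i$ injectively into $T_i$. Therefore

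$$R_{i+1}=T_i\setminus F(\Lambda_i\setminus K_i)$$

is Borel. It contains no point $(0,z)$, because all such points belong to $F(\Lambda_0)\subseteq T_0$. Apply §4.5 to $R_{i+1}$, with index $i+1$.

With all these choices made, $F$ maps

$$(\Lambda_i\setminus K_i)\cup K_{i+1}$$

bijectively onto $T_i$, for every $i\geq0$. These sets partition $B_X$, and the $T_i$ partition $B_Y$. Hence $F$ is a bijection, and §4.4 supplies its other required properties. $\square$

## Use of AI

This article, including its proofs, was produced by an AI model.

## Formalization

The proofs have not been checked in a proof assistant.

## Appendix A. Adding a strictly convex summand

The summand $\ell_1(\Gamma)$ in Theorem 1 cannot be replaced by an arbitrary space. The following result also shows that plasticity does not pass to $\ell_1$-summands.

**Proposition 8.** *If $Z$ is strictly convex and $2\le\dim Z<\infty$, then the unit ball of $L^1[0,1]\oplus_1Z$ is plastic.*

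*Proof.* Let $F$ be a non-expansive bijection of this ball. We use the following results.

- $F(0)=0$. If $F(p)$ is extreme, then $p$ is extreme and $F(tp)=tF(p)$ for $0\le t\le1$ [3, Theorem 2.3].
- A non-contractive self-map of a compact metric space is onto [2].
- A non-expansive surjection between Banach balls that maps the sphere into the sphere is the restriction of a linear isometry [9, Theorem 1].

The extreme points of our ball form the unit sphere $S_Z$. These results therefore show that $F$ restricts to a linear isometry of $B_Z$ onto itself. After composing with an isometry, we may assume that it fixes $B_Z$ pointwise.

Write $p\preceq q$ if $\|p\|+\|q-p\|=\|q\|$. This relation holds componentwise in an $\ell_1$-sum, and in $Z$ it means $p\in[0,q]$. If $p\preceq q$ and $\|F(q)\|=\|q\|$, the triangle inequality gives $\|F(p)\|=\|p\|$ and $F(p)\preceq F(q)$.

Fix $y\in L^1[0,1]$ with $r=1-\|y\|>0$. For $e\in S_Z$, let $(a_e,z_e)=F^{-1}(y,re)$, which is a unit vector. Then $z_e\in[0,re]$, so $\|a_e\|\ge\|y\|$. Also

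$$F(a_e,0)=(y_e,t_ee),\qquad y_e\preceq y,\quad t_e\ge0,\quad\|y_e\|+t_e=\|a_e\|.$$

For $e\ne e'$, let $c$ be the pointwise median of $0,a_e,a_{e'}$. Then $c\preceq a_e$ and $c\preceq a_{e'}$. The $Z$-component of $F(c,0)$ thus lies in $[0,t_ee]\cap[0,t_{e'}e']=\{0\}$, and hence

$$t_e\le\|a_e-c\|\le\|a_e-a_{e'}\|.$$

By separability, $t_e=0$ for all but countably many $e$. For such $e$ we have $y_e=y$, $\|a_e\|=\|y\|$ and $z_e=re$. By injectivity, $a_e$ is the same vector $a$ for all these $e$.

Continuity now gives $F(a,re)=(y,re)$ for every $e\in S_Z$. For $0\le t\le r$, the point $F(a,te)$ is within $t$ of $(y,0)$ and within $r-t$ of $(y,re)$. Strict convexity forces $F(a,te)=(y,te)$. Thus every point of the open ball has its preimage in the open ball. So $F$ maps the sphere into the sphere, and it is an isometry by [9]. $\square$
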